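# Multi-particle correlations hidden in decoherence: exact revivals beyond the two-mode approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a two-mode condensate, interactions destroy single-particle coherence, yet the $m$-particle correlation function revives after a fraction $1/m$ of the ordinary revival time. In mean-field scaling these times are proportional to the particle number $N$, where neither the two-mode approximation nor Bogoliubov theory is controlled. Here we derive the large-$N$ limit of the correlations of every order, on this time scale, from the full many-body Schrödinger equation. The gas may be trapped and may have infinitely many modes. The fractional revivals survive, and their height does not depend on $m$. A vanishing fraction of depleted atoms changes this height at leading order, and three-wave resonances make it depart from Bogoliubov theory as well. An exchange symmetry restores perfect revivals. We also treat the full two-band lattice model with interband tunneling.

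## I. Introduction

The relative phase of two interacting condensates collapses and later revives [1]. In between, the two-mode model passes through superpositions of phase states [2]. Chen *et al.* [3] described these states through the correlation functions $g_m=\langle a_1^{\dagger m}a_2^m\rangle$. At the time $T_m=T_1/m$, they found that $g_{m'}$ returns to its initial magnitude if $m$ divides $m'$ and vanishes otherwise. The gas is then fragmented but has macroscopic $m$-particle coherence. Their derivation keeps only two orbitals and assumes that condensate depletion does not matter. This is not obvious, since the loss of a single atom can destroy a revival [4].

Earlier work addresses parts of this question. Semiclassical methods include tunneling but keep two modes [5]. Population-dependent orbitals describe spatial motion, within a Hartree ansatz for each number sector [6]. Sinatra, Castin and Witkowska showed that quasiparticles shift the condensate phase through the dependence of their energies on particle number [7]. Closest to our work, Pawłowski *et al.* estimated the thermal damping of revivals and cat states in an approximate multimode theory [8]. Rigorous results give expansions around Bogoliubov dynamics at fixed times [9] and, recently, a Bogoliubov approximation whose error grows only linearly in time [10]. At $t\sim N$, however, the terms that Bogoliubov theory omits, of sizes $N^{-1/2}$ and $N^{-1}$, are no longer small perturbations.

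Here we prove an asymptotically exact formula for all $g_m$ up to times of order $N$, with no truncation of modes. To our knowledge, it is the first such result. The method does not approximate the evolved state. It compares the exact evolutions in neighboring number sectors, in which most quasiparticle interactions cancel.

## II. Model and theoretical results

We consider $N$ bosons with coordinates $z=(r,\sigma)$, where $\sigma=1,2$ labels the component and $r$ lies in $\mathbb R^d$, a torus or a finite lattice. With $\hbar=1$,
$$
H=\sum_i h_i+\frac1N\sum_{i<j}v(z_i,z_j).\tag{1}
$$
The populations $N_1,N_2$ are conserved, as in the zero-tunneling limit of Ref. [3]. Tunneling is added in Sec. II C. We write $x_1=x=N_1/N$ and $x_2=1-x$, fix $x_0\in(0,1)$, and assume the following.

1. The one-body operator $h=h_1\oplus h_2$ is real and bounded below, and has compact resolvent.
2. The interaction is of positive type: $v(z,z')=\int d\alpha\,f_\alpha(z)f_\alpha(z')$, with real $f_\alpha$ and $\int d\alpha\,\|f_\alpha\|_\infty^2<\infty$. The value $v(z,z)=v_\sigma$ does not depend on $r$.
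3. For $x$ near $x_0$, the minimal Hartree energy per particle $e(x)$ is attained by real normalized orbitals $\phi_\sigma(x)$. They are smooth in $x$ in the graph norm of $h$, and each is the nondegenerate ground state of its mean-field Hamiltonian.
4. The curvature $\chi=e''(x_0)$ is positive.

Assumption 2 covers even potentials whose Fourier transform $\hat v_{\sigma\tau}(p)$ is an integrable, positive semidefinite matrix. We call the gas *uniform* if it is translation invariant and its kinetic energies $\epsilon_\sigma(p)$ are even, with unique minimum $\epsilon_\sigma(0)=0$. Assumption 3 then holds with constant orbitals. In an ordinary trap it follows from positivity of the Hartree minimizer and the implicit function theorem.

Let $a_\sigma^\dagger$ create a particle in $\phi_\sigma=\phi_\sigma(x_0)$, and put $b=x_0(1-x_0)$. We study
$$
\tilde g_m(t)=\frac{\langle\Psi(t)|a_1^{\dagger m}a_2^m|\Psi(t)\rangle}{N^mb^{m/2}} .
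$$
The main example of an initial state is the coherent state
$$
|\Psi(0)\rangle=\frac1{\sqrt{N!}}\left(\sqrt{x_0}\,a_1^\dagger+\sqrt{1-x_0}\,a_2^\dagger\right)^N|0\rangle .\tag{2}
$$

Label the number sectors by $l=N_1-\lfloor x_0N\rfloor$. In Appendix A we construct a map $I_l$ from a fixed Fock space $\mathcal F$ of excitations onto sector $l$. Under this map, $H$ becomes $E_l+G_N(x)$, with
$$
E_l=Ne(x)-\tfrac12\sum_\sigma x_\sigma v_\sigma,\qquad G_N(x)=B(x)+N^{-1/2}K(x)+\dots\tag{3}
$$
Here $B(x)$ is the quadratic Bogoliubov Hamiltonian and $K(x)$ is cubic. Quantities without an argument are evaluated at $x_0$, and $B'=\partial_xB$.

Set $\xi_l=N^{1/4}I_l^\dagger\Psi(0)$, and regard it as a step function of $y$ through $l=\lfloor\sqrt Ny\rfloor$. We say that the initial states have *profile* $\xi$ if this function converges in $L^2$ on bounded intervals to $\xi(y)\in\mathcal F$, with $\int dy\,\|\xi(y)\|^2=1$. Every normalized $\xi$ arises in this way, by discretization and truncation. The state (2) has profile
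$$
\xi(y)=(2\pi b)^{-1/4}e^{-y^2/4b}\,|{-y\eta}\rangle,\qquad \eta=\bigoplus_\sigma\sqrt{x_\sigma}\,\partial_x\phi_\sigma ,\tag{4}
$$
where $|{-y\eta}\rangle$ is a Glauber coherent state. In a uniform gas this is the vacuum $\Omega$ of $\mathcal F$.

### A. Decoherence, revival and fragmentation with all modes included

For each eigenprojection $P$ of $B$, consider the finite Hermitian matrix
$$
M(y)=P(yB'+K)P=\sum_Q\lambda_Q(y)\,Q(y).\tag{5}
$$
By Rellich's theorem [11], its eigenvalues $\lambda_Q$ and eigenprojections $Q$ are analytic in $y$, and distinct branches cross only at isolated points. Excluding the countably many crossings, we define
$$
D(y)=\sum_P\sum_Q\frac{d\lambda_Q}{dy}\,Q(y).\tag{6}
$$

**Theorem 1.** *Let the initial states have profile $\xi$. Fix $m\ge1$ and $s_{\max}>0$. Put $T_m=2\pi N/(m\chi)$, let $n$ be the integer nearest to $t/T_m$, and set $q=2\pi\sqrt N\,(t/T_m-n)$. As $N\to\infty$, uniformly for $0\le t\le s_{\max}N$,*
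$$
\tilde g_m(t)=e^{i(E_m-E_0)t}\,V_n(q)+o(1),\tag{7}
$$
*where, with $\theta_n=2\pi n/\chi$,*
$$
V_n(q)=\int dy\,e^{iqy}\,\big\langle\xi(y)\big|e^{i\theta_n[D(y)+e'''y^2/2]}\big|\xi(y)\big\rangle .\tag{8}
$$

The proof is in Appendix B. It needs no nonresonance condition. The term with $e'''$ is the cubic broadening already known from two-mode models [3,5].

The function $V_n$ does not depend on $m$. Since $t/T_m=mt/T_1$, we obtain the scaling law
$$
|\tilde g_m(t)|=|\tilde g_1(mt)|+o(1).\tag{9}
$$
Thus high-order correlations are no more sensitive to the other modes than the ordinary phase revival is.

By the Riemann–Lebesgue lemma, $V_n(q)\to0$ as $|q|\to\infty$. Hence
$$
\lim_{N\to\infty}|\tilde g_{m'}(T_m)|=\begin{cases}|V_{m'/m}(0)|&\text{if } m\text{ divides }m',\\ 0&\text{otherwise.}\end{cases}\tag{10}
$$
The selection rule of Ref. [3] therefore holds in the full theory.

For $m\ge2$, the normalized one-particle density matrix at $T_m$ has limiting eigenvalues $x_0$ and $1-x_0$, so the condensate is fragmented. For $x_0=1/2$, the normalized two-particle density matrix at $T_2$ has limiting eigenvalues $1/2$ and $(1\pm|V_1(0)|)/4$. The last two belong to pairs within the same component. The pure pair condensate that Ref. [3] finds in this block therefore requires $|V_1(0)|=1$.

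### B. Interference between quasiparticle states

In terms of quasiparticle operators, $B=\text{const}+\sum_j\omega_j\beta_j^\dagger\beta_j$. They can be chosen so that
$$
D_0\equiv\sum_PPB'P=d_0+\sum_j\nu_j\beta_j^\dagger\beta_j .\tag{11}
$$
This is the quasiparticle phase shift of Refs. [7,8]. A relation $\omega_i=\omega_j+\omega_k$ is called a three-wave resonance. The following statements are proved in Appendix D.

**(a) The revivals survive.** Without three-wave resonances, $D(y)=D_0$. For the state (2), $V_n(q)$ is then a Gaussian in $q$ that never vanishes. In a uniform gas prepared in the state (2), $V_n$ has at most isolated zeros even if resonances are present.

**(b) Their height is explicit.** For a uniform gas without three-wave resonances, prepared in the state (2),
$$
|V_n(q)|=e^{-bq^2/2}\prod_{p\ne0}\left|\frac{\det(1-Z_p^2)}{\det[1-(Z_pe^{i\theta_n\nu_p})^2]}\right|^{1/2}.\tag{12}
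$$
To define these $2\times2$ matrices, write $v_{\sigma\tau}(r)=\sum_p\hat v_{\sigma\tau}(p)e^{ipr}$. At each $p$, let $\epsilon=\mathrm{diag}(\epsilon_1,\epsilon_2)$ and $w_{\sigma\tau}=\sqrt{x_\sigma x_\tau}\,\hat v_{\sigma\tau}$. Diagonalize $\epsilon^{1/2}(\epsilon+2w)\epsilon^{1/2}=O\omega^2O^T$ analytically in $x$. Then
$$
\nu=\partial_x\omega,\qquad Z=\frac{1-R}{1+R},\qquad R=\omega^{-1/2}O^T\epsilon\,O\,\omega^{-1/2}.
$$

The Gaussian in Eq. (12) is the two-mode result of Ref. [3]. The product is a correction that persists as $N\to\infty$. For example, take a lattice with equal kinetic energies, $x_0=1/2$, $\hat v_{11}=\hat v_{22}=g$ and $\hat v_{12}=0$. With $\omega_p^2=\epsilon_p^2+g\epsilon_p$,
$$
|V_1(0)|=\prod_{p\neq0}\left[1+\frac{g^2}{4\omega_p^2}\sin^2\frac{\pi\epsilon_p}{\omega_p}\right]^{-1/2}<1 .\tag{13}
$$
On two sites with $g=3\epsilon_\pi$, every $|\tilde g_m(T_m)|$ tends to $4/5$, although the depleted fraction tends to zero.

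**(c) Symmetry makes them perfect.** Let $x_0=1/2$, and let $H$ be invariant under exchange of the components. Suppose that no even quasiparticle mode has the same frequency as an odd one. Then $V_n=V_0$ for every $n$ and every profile, so all revivals have height one, even with three-wave resonances. In a uniform gas, the frequency condition can be replaced by $\hat v_{12}(p)\ne0$ for all $p\ne0$.

**(d) At a resonance, Bogoliubov theory can fail.** Take a ring of length $2\pi$ with $\epsilon_\sigma=p^2$, $x_0=1/2$, $v_{11}=\chi+6\cos r$ and $v_{12}=v_{22}=0$. Let the profile be a Gaussian times one quasiparticle of component 1 with momentum 2. Dropping $K$ predicts $|V_n(0)|=1$. The exact limit satisfies $|V_n(q)|<1$ for all $n\ge1$ and all $q$.

### C. The two-band lattice with tunneling

The microscopic model of Ref. [3], before its projection onto zero momentum, is a two-band Bose–Hubbard ring,
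$$
H_{\rm lat}=E_gN_2+H+H_T .
$$
Here $E_g$ is the band gap, and $H$ is uniform, with nearest-neighbor hopping. The term $H_T$ contains density-assisted and pair tunneling between the bands.

In the notation of Ref. [3], the tunneling amplitudes are $u,u',g_{sd}$, and $(\hat v_{11},\hat v_{22},\hat v_{12})=2N(g_s,g_d,2g_{sd})$. Thus $\chi=2NA_2$, where $A_2=g_s+g_d-4g_{sd}$. We fix the number of sites, the hoppings, and $N$ times each coupling. We assume $g_s>0$ and $g_sg_d>4g_{sd}^2$. This holds for harmonic-oscillator Wannier functions, for which $g_s:g_d:g_{sd}=1:\frac{41}{64}:\frac38$.

**Theorem 2.** *Let $E_g\ge N^\delta$ for some $\delta>0$. Suppose that $D_0$ is a scalar on each eigenspace of $B$, which is true for almost all couplings. Then Eq. (7) holds, up to a phase, for $H_{\rm lat}$ and the state (2). The functions $V_n$ are unchanged, and $T_m=2\pi N/(m\tilde\chi)$ with $\tilde\chi=\chi+O(1/E_g)$. For $x_0=1/2$,*
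$$
\tilde\chi=\chi-\frac{6N^2(u^2-u'^2)}{E_g}+o(1/E_g).\tag{14}
$$

The proof is in Appendix C. If $E_g\ll\sqrt N$ and $u^2\ne u'^2$, tunneling moves each revival by much more than its width. The constant-hopping approximation of Ref. [3] does not contain this shift.

## III. Measuring multi-particle correlations

The pulse scheme of Ref. [3] extends to all orders, as in optical coherence measurements [12]. In a uniform gas, let $J_+=\sum_pa_{1p}^\dagger a_{2p}$. After a $\pi/2$ pulse of phase $\varphi$, the population difference measures $J_\varphi=e^{i\varphi}J_++\text{h.c.}$ The operator $J_\varphi^m$ contains only the harmonics $e^{i(m-2j)\varphi}$ with $0\le j\le m$. Therefore
$$
\langle J_+^m\rangle=\frac1{m+1}\sum_{j=0}^me^{-im\varphi_j}\langle J_{\varphi_j}^m\rangle,\qquad \varphi_j=\frac{\pi j}{m+1}.
$$
The difference $J_+-a_1^\dagger a_2$ is bounded by the number of excited atoms, which stays $o(N)$ by Step 1 of Appendix B. Hence $m+1$ pulse settings give $\tilde g_m$ without momentum resolution. Equation (9) then provides a test with no adjustable parameter.

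## IV. Conclusions

We have derived the fractional revivals of multi-particle correlations, and the accompanying fragmentation, from the full many-body dynamics. The two-mode selection rule is exact at large $N$, but the two-mode revival height is not. The correct height is the same at every order, and symmetry can raise it to one.

Our limits hold for fixed $m$ and fixed geometry, in mean-field scaling and without losses. We give no convergence rate and claim no uniformity in the couplings. The Gross–Pitaevskii limit, and interband tunneling at an $N$-independent gap, are not covered.

## Appendix A: Effective Hamiltonian

We complete the square as in Ref. [13] and use the excitation representation of Ref. [14]. On component $\sigma$, let $\tilde f_\alpha=f_\alpha-\langle\phi_\sigma(x)|f_\alpha|\phi_\sigma(x)\rangle$. Let $h^{\rm MF}$ be the mean-field Hamiltonian, with lowest eigenvalues $\mu_\sigma$. In sector $l$ we have exactly
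$$
H=E_l+\sum_i(h^{\rm MF}-\mu)_i+\frac1{2N}\int d\alpha\Big(\sum_i\tilde f_\alpha(z_i)\Big)^2 .
$$

On each component, define the rotation
$$
U(x)=1-\frac{|\phi_\sigma+\phi_\sigma(x)\rangle\langle\phi_\sigma+\phi_\sigma(x)|}{1+\langle\phi_\sigma|\phi_\sigma(x)\rangle}+2|\phi_\sigma(x)\rangle\langle\phi_\sigma| .
$$
It maps $\phi_\sigma$ to $\phi_\sigma(x)$, and $U(x_0)=1$.

Let $\mathcal F$ be the Fock space over $\{\phi_1,\phi_2\}^\perp$, with number operators $\mathcal N_\sigma$ and $\mathcal N=\mathcal N_1+\mathcal N_2$. The map $I_l$ adds $N_\sigma-\mathcal N_\sigma$ particles in $\phi_\sigma$ and then applies $U(x)$ to every particle. It is unitary from the subspace $\{\mathcal N_\sigma\le N_\sigma\}$ onto sector $l$. We set it to zero on the complement.

Write $d\Gamma$ for second quantization restricted to $\{\phi_1,\phi_2\}^\perp$. Then
$$
G_N(x)=d\Gamma(k)+\frac12\int d\alpha\,\big(X_\alpha^N+N^{-1/2}Y_\alpha\big)^2,\tag{A1}
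$$
where the following all depend on $x$:
$$
k=U^\dagger(h^{\rm MF}-\mu)U,\qquad Y_\alpha=d\Gamma(U^\dagger\tilde f_\alpha U),\qquad \zeta_{\alpha\sigma}=\sqrt{x_\sigma}\,U^\dagger\tilde f_\alpha\phi_\sigma(x),
$$
$$
X_\alpha^N=\sum_\sigma a^\dagger(\zeta_{\alpha\sigma})\sqrt{(1-\mathcal N_\sigma/N_\sigma)_+}+\text{h.c.}
$$
Equation (A1) defines a self-adjoint operator on all of $\mathcal F$. Indeed, it is a direct sum of blocks on which $\mathcal N$ is bounded, and one block is the physical subspace.

Let $X_\alpha$ be $X_\alpha^N$ without the square roots. The operators in Eq. (3) are
$$
B(x)=d\Gamma(k)+\frac12\int d\alpha\,X_\alpha^2,\qquad K(x)=\frac12\int d\alpha\,\{X_\alpha,Y_\alpha\},
$$
with $B(x)$ defined as a form sum. By Assumption 3, $k(x)-k(x_0)$ is bounded and smooth, and $k(x)\ge\gamma>0$ on the excited modes. Both $G_N$ and $B$ dominate $d\Gamma(k)\geq\gamma\mathcal N$, so they have compact resolvent.

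We write $A=\mathcal O(\varepsilon)$ if $\|A\psi\|\le C\varepsilon\|(\mathcal N+1)^j\psi\|$, with $C$ and $j$ independent of $N$. Each square root equals $1+\mathcal O(N^{-1})$. It changes by $\mathcal O(N^{-2})$ under $x\to x+m/N$. For $\mathcal N_\sigma\le N_\sigma/2$ this follows by differentiation, and otherwise from $1\le C\mathcal N^2/N^2$. Therefore, when $y_N=\sqrt N(x-x_0)$ is bounded,
$$
G_N(x)=B+N^{-1/2}(y_NB'+K)+\mathcal O(N^{-1}),\tag{A2}
$$
$$
N\,[G_N(x+m/N)-G_N(x)]=mB'+\mathcal O(N^{-1/2}).\tag{A3}
$$

Finally, we verify Eq. (4). The sector weights of the state (2) are binomial, and the local de Moivre–Laplace theorem gives the Gaussian factor. Write $U^\dagger\phi_\sigma=(1-\|\delta_\sigma\|^2)^{1/2}\phi_\sigma+\delta_\sigma$ with $\delta_\sigma\perp\phi_\sigma$. Then $\sqrt{N_\sigma}\,\delta_\sigma\to-y\sqrt{x_\sigma}\,\partial_x\phi_\sigma$. The $j$-excitation part of the $N_\sigma$-fold product is
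$$
\binom{N_\sigma}{j}^{1/2}(1-\|\delta_\sigma\|^2)^{(N_\sigma-j)/2}\,\delta_\sigma^{\otimes j},
$$
which converges to that of the Glauber state.

## Appendix B: $m$-particle correlation function

**Lemma 1.** *Suppose that $G\ge\gamma\mathcal N-C_0$ and that $G$ changes $\mathcal N$ by at most $C_0$. Suppose also that its blocks between $\mathcal N=j$ and $\mathcal N=j'\ne j$ have norm at most $C_0(j+1)$. Then normalized eigenvectors with eigenvalue $E\le E_*$ obey $\|e^{c\mathcal N}\psi\|\le C$, where $c>0$ and $C$ depend only on $\gamma,C_0,E_*$.*

Similar bounds appear in Ref. [15]. The lemma applies to $B$. It also applies to $G_N$, because on $\mathcal N=j$ the norm of $X_\alpha^N$ is at most $C\|f_\alpha\|_\infty\min(j+1,N)^{1/2}$.

*Proof.* Let $F=e^{c\min(\mathcal N,j_0)}$ with $c\le1$. The eigenvalue equation gives
$$
\langle F\psi|G-E|F\psi\rangle=-\frac12\sum_{j,j'}(F_j-F_{j'})^2\langle\psi_j|G|\psi_{j'}\rangle\le Cc^2\langle F\psi|\mathcal N+1|F\psi\rangle .
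$$
Choose $Cc^2\le\gamma/2$. Then $\langle F\psi|\mathcal N-C'|F\psi\rangle\le0$ for a constant $C'$. The part of $F\psi$ with $\mathcal N\ge C'+1$ is thus controlled by the part with $\mathcal N\le C'$, where $F\le e^{cC'}$. Let $j_0\to\infty$. ∎

In particular, the eigenvectors of $B$ and of each $G_N(x)$ lie in the domains of all these operators. From now on, let $l/\sqrt N\to y$, where $y$ is not a crossing point. Write $G=G_N(x)$ and $G^+=G_N(x+m/N)$.

**Lemma 2.** *Each $Q=Q(y)$ in Eq. (5) is the limit of spectral projections $Q_N$ of $G$, in the sense that $\|(\mathcal N+1)^j(Q_N-Q)\|\to0$ for all $j$. The same holds for spectral projections $Q_N^+$ of $G^+$.*

*Proof.* Let $E$ be the eigenvalue of $B$ belonging to $P$. Choose a closed interval centered at $E$ that contains no other eigenvalue of $B$. Let $P_N$ be the spectral projection of $G$ onto this interval.

By Lemma 1 and Eq. (A2), a normalized eigenvector $\psi$ of $G$ with eigenvalue $\tilde E$ in the interval obeys $\|(B-\tilde E)\psi\|\le CN^{-1/2}$. Hence $|\tilde E-E|$ and $\|(1-P)\psi\|$ are $O(N^{-1/2})$, and $\operatorname{rank}P_N\le\operatorname{rank}P$ for large $N$. Conversely, $\|(G-E)P\|\le CN^{-1/2}$ gives $\|(1-P_N)P\|\to0$. Thus $P_N\to P$ in norm.

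The operators $M_N=\sqrt N(G-E)P_N$ are uniformly bounded, so $M_N-PM_N\to0$. By Eq. (A2),
$$
PM_N=\sqrt N\,P(G-B)P_N\to M(y).
$$
Let $Q_N\le P_N$ project onto the eigenvalues of $M_N$ that tend to $\lambda_Q$. It is a spectral projection of $G$, and $Q_N\to Q$ in norm. The weighted convergence follows from Lemma 1 and
$$
\|(\mathcal N+1)^j(Q_N-Q)\|^2\le\|Q_N-Q\|\,\|(\mathcal N+1)^{2j}(Q_N-Q)\| .
$$
The argument applies to $G^+$ because $(l+m)/\sqrt N\to y$ as well. ∎

**Lemma 3.** *If $t/N\to s$, then $e^{iG^+t}e^{-iGt}\to e^{imsD(y)}$ strongly.*

*Proof.* For two different projections $\bar Q$ and $Q$,
$$
\|\bar Q_N^+e^{iG^+t}e^{-iGt}Q_N\|=\|\bar Q_N^+Q_N\|\to0 .
$$
For a diagonal block, let $L(\tau)=e^{iG^+\tau}Q_N^+Q_Ne^{-iG\tau}$. Then
$$
\dot L=i\,e^{iG^+\tau}Q_N^+(G^+-G)Q_Ne^{-iG\tau}.
$$
Differentiating $MQ=\lambda_QQ$ in $y$ gives $QB'Q=\lambda_Q'Q$, where $\lambda_Q'=d\lambda_Q/dy$. Equation (A3) and Lemma 2 therefore imply
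$$
N\,Q_N^+(G^+-G)Q_N=m\lambda_Q'\,Q_N^+Q_N+o(1).
$$
So $\dot L=i(m\lambda_Q'/N)L+o(1/N)$, uniformly in $\tau$. Integration gives $L(t)\to e^{ims\lambda_Q'}Q$.

The projections $Q$ sum to the identity, so we have weak convergence. A weak limit of unitaries that is itself unitary is a strong limit. ∎

*Proof of Theorem 1.* By passing to subsequences, we may assume that $t/N\to s$, that $n$ is constant, and that $q$ converges in $[-\infty,\infty]$.

The operator $A=a_1^{\dagger m}a_2^m/(N^mb^{m/2})$ is bounded uniformly in $N$. The sector weights are conserved, and their sum over $|l|>y_{\max}\sqrt N$ tends to $\int_{|y|>y_{\max}}\|\xi\|^2$. We may thus restrict to $|y|\le y_{\max}$ and let $y_{\max}\to\infty$ at the end.

*Step 1: the observable.* We claim that $\|AI_l\psi-I_{l+m}\psi\|\to0$ for every $\psi\in\mathcal F$. By density, take $\psi$ with bounded $\mathcal N$.

Replacing $\phi_\sigma$ by $\phi_\sigma(x)$ in $A$ costs $O(N^{-1/2})$. The resulting operator transfers $m$ condensate particles and leaves the excitations unchanged, with a factor $1+o(1)$.

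It remains to replace $U(x)^{\otimes N}$ by $U(x+m/N)^{\otimes N}$. The generator of this change is $\sum_i(U^\dagger\partial_xU)_i$. Its condensate matrix elements $\langle\phi_\sigma(x)|\partial_x\phi_\sigma(x)\rangle$ vanish, so its norm on states with bounded $\mathcal N$ is $O(\sqrt N)$. The replacement thus costs $O(N^{-1/2})$, which proves the claim.

By Lemma 2, for large $N$ the vector $e^{-iGt}\psi$ stays arbitrarily close to a fixed finite-dimensional subspace, uniformly in $t$. So the claim also holds with $e^{-iGt}\psi$ in place of $\psi$. The same argument applies to every number-conserving monomial in $a_\sigma^\dagger,a_\sigma$. Together with Eq. (10), this gives the density matrices quoted in Sec. II A.

*Step 2: the excitations.* With $l=\lfloor\sqrt Ny\rfloor$,
$$
\tilde g_m=\int dy\,e^{i(E_{l+m}-E_l)t}c_N(y),\qquad c_N(y)=\langle I_{l+m}e^{-iG^+t}\xi_{l+m}|A|I_le^{-iGt}\xi_l\rangle .
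$$
Both $\xi_l$ and $\xi_{l+m}$ converge to $\xi(y)$ in $L^2$. Replacing them by $\xi(y)$ therefore changes $c_N$ by $o(1)$ in $L^1$. Step 1, Lemma 3 and dominated convergence then give, in $L^1$,
$$
c_N\to c(y)=\langle\xi(y)|e^{imsD(y)}|\xi(y)\rangle .
$$

*Step 3: the phases.* Taylor expansion of Eq. (3) gives, uniformly for bounded $y$,
$$
(E_{l+m}-E_l-E_m+E_0)\,t=2\pi l\,\frac t{T_m}+\frac{ms\,e'''y^2}2+o(1).
$$
Since $l$ is an integer, $e^{2\pi ilt/T_m}=e^{iql/\sqrt N}$. If $q$ has a finite limit, then $ms=\theta_n$ and Eq. (7) follows.

If $|q|\to\infty$, then $V_n(q)\to0$, and we must show that $\tilde g_m\to0$. The integral of $e^{iql/\sqrt N}$ over an interval is a geometric sum, up to end terms. Because $|q|\le\pi\sqrt N$, it is bounded by $C/|q|$. Step functions are dense in $L^1$, so the integral against $c(y)e^{imse'''y^2/2}$ tends to zero. ∎

## Appendix C: Finite tunneling

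We use a Schrieffer–Wolff expansion of finite order, as in rigorous treatments of prethermalization [16]. Put $\kappa=1/E_g$.

Let $\mathcal P$ be the class of operators that conserve total number and quasimomentum and equal $N$ times a normal-ordered polynomial in $a^\dagger_{\sigma p}/\sqrt N$ and $a_{\sigma p}/\sqrt N$. The coefficients may be polynomials in $1/N$. Such operators have norm $O(N)$. The class is closed under commutators, because each contraction supplies a factor $1/N$. It contains $H$, $H_T$, $N_2$ and $NA$.

*The Hamiltonian.* Fix an integer $j_*>2/\delta$, and let $S=\sum_{j=1}^{j_*}\kappa^jS_j$. The coefficient of $\kappa^{j-1}$ in $e^SH_{\rm lat}e^{-S}$ is $[S_j,N_2]+O_j$, where $O_j\in\mathcal P$ depends only on $S_1,\dots,S_{j-1}$.

Let $O_j^{(d)}$ be the part of $O_j$ that changes $N_2$ by $d$. The anti-Hermitian choice $S_j=\sum_{d\ne0}O_j^{(d)}/d$ cancels all parts with $d\ne0$. Taylor's formula with integral remainder gives
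$$
e^SH_{\rm lat}e^{-S}=E_gN_2+H+\kappa W+O(N\kappa^{j_*}).
$$
Here $W$ is a polynomial in $\kappa$ with coefficients in $\mathcal P$, and it commutes with $N_2$. Over times $O(N)$, the remainder changes the state by $O(N^2\kappa^{j_*})=o(1)$. Also, $e^SAe^{-S}=A+O(\kappa)$.

*The initial state.* For a unit orbital $\psi$, the part of $S\psi^{\otimes N}$ with $j$ particles outside $\psi$ has norm $O(\kappa N^{1-j/2})$. The parts with $j=0,1$ form the derivative of $\psi^{\otimes N}$ along a velocity $\dot\psi=O(\kappa)$. This velocity is smooth in $\psi$. It preserves the norm because $S$ is anti-Hermitian, and it preserves zero quasimomentum. The parts with $j\geq2$ have total norm $O(\kappa)$.

Following this flow for unit time and using Duhamel's formula, we find that $e^S\Psi(0)$ is within $O(\kappa)$ of a zero-momentum product state. Up to phases generated by the conserved $N_\sigma$, that state is Eq. (2) with $x_0$ replaced by $\tilde x=x_0+O(\kappa)$. We measure $l$ from $\lfloor\tilde xN\rfloor$, so the profile is again Eq. (4).

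*The excitations.* In each sector write $W=Ne_W(x)+\Delta_N(x)$, where $Ne_W$ is the expectation value in $\Omega$. The function $e_W$ is a polynomial in $x$, $\kappa$ and $1/N$. Extend $\Delta_N$ by zero outside the physical subspace.

A monomial with $j$ excited-mode operators carries a factor $N^{1-j/2}$, times factors $\sqrt{x_\sigma-(\mathcal N_\sigma+\text{const})/N}$. Momentum conservation excludes $j=1$. Since $\mathcal N\le N$, the blocks of $\Delta_N$ are therefore bounded by $C(\mathcal N+1)$. As for Eq. (A3), we also have $N[\Delta_N(x+m/N)-\Delta_N(x)]=\mathcal O(1)$.

Consequently, for large $N$, Lemma 1 applies to $G_N+\kappa\Delta_N$. This operator equals $B+\mathcal O(\kappa+N^{-1/2})$ and satisfies Eq. (A3) with the same error. The first part of the proof of Lemma 2 then gives $P_N\to P$, and the weighted convergence follows as before. Since $PB'P$ is a scalar, the proof of Lemma 3 works with $P$ in place of $Q$ and gives the limit $e^{imsD_0}$. In this case $D(y)=D_0$ by Eq. (6).

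Steps 1–3 now apply with $e(x)$ replaced by $e(x)+E_g(1-x)+\kappa e_W(x)$. The linear term affects only the overall phase, and the third derivative is $O(\kappa)$. This proves the theorem with $\tilde\chi=\chi+\kappa e_W''(\tilde x)$.

*The shift.* To leading order, $H_T$ transfers one or two condensate particles with amplitude $Nt_1$ or $Nt_2$, where
$$
t_1=N[ux+u'(1-x)]\sqrt{x(1-x)},\qquad t_2=Ng_{sd}\,x(1-x).
$$
At $\kappa=0$, $W$ is the usual second-order effective Hamiltonian. Intermediate states with excitations contribute $O(1)$ to its vacuum expectation. Hence, at $\kappa=0$,
$$
Ne_W=\sum_{j=1,2}\frac{N^2}{j}\big[t_j^2(x)-t_j^2(x-j/N)\big]+O(1).
$$
So $e_W=\partial_x(t_1^2+t_2^2)+O(\kappa+1/N)$ as a polynomial. At $x=1/2$ we have $\partial_x^3(t_1^2+t_2^2)=-6N^2(u^2-u'^2)$, which gives Eq. (14).

*Genericity.* The hypothesis on $D_0$ holds if the frequencies $\omega_\pm(p)$, $0<p\le\pi$, are rationally independent. These frequencies are analytic on the connected set of positive definite $\hat v$ with $\hat v_{12}>0$, and they do not depend on the sign of $\hat v_{12}$. A nontrivial integer relation therefore holds either on a null set or identically.

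In the second case it would also hold at $\hat v_{12}=0$. There the frequencies are $(\epsilon_\sigma^2+2x_\sigma\epsilon_\sigma\hat v_{\sigma\sigma})^{1/2}$. These are linearly independent functions of $(\hat v_{11},\hat v_{22})$, because their branch points are distinct. So each of the countably many relations holds only on a null set. ∎

## Appendix D: Incomplete and complete revivals

The operator $B$ has one-body part $k+\Lambda$ and pairing kernel $\Lambda=\int d\alpha\,|\zeta_\alpha\rangle\langle\zeta_\alpha|$, where $\zeta_\alpha=\bigoplus_\sigma\zeta_{\alpha\sigma}$. The kernel is positive and trace class, and $k\ge\gamma$. Hence
$$
\|(k+\Lambda)^{-1/2}\Lambda(k+\Lambda)^{-1/2}\|<1 .
$$
A quadratic Hamiltonian with a gapped one-body part, a Hilbert–Schmidt pairing kernel and this bound is diagonalized by a unitary Bogoliubov transformation, with $\omega_j>0$ [17].

The operator $B'$ is quadratic. Compression to the eigenspaces of $B$ keeps only a constant and the terms $\beta_i^\dagger\beta_j$ with $\omega_i=\omega_j$. Diagonalizing these terms gives Eq. (11).

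**(a)** The operator $K$ has terms of degree one and three in $\beta,\beta^\dagger$. Without three-wave resonances, none of them conserves energy. Hence $PKP=0$ and $D(y)=D_0$.

Now $e^{i\theta D_0}$ is a Bogoliubov unitary. It maps $\Omega$ to a squeezed vacuum, whose overlap with $\Omega$ is nonzero, and it transforms displacements real-linearly. Thus
$$
\langle-y\eta|e^{i\theta D_0}|{-y\eta}\rangle=\langle\Omega|e^{i\theta D_0}|\Omega\rangle\,e^{-\varrho y^2},
$$
where $\operatorname{Re}\varrho\ge0$ by unitarity. Equation (8) is then a nonzero Gaussian integral.

With resonances, insert $PB'P=[M(y)-PKP]/y$ into $D(y)P=\sum_QQB'Q$. This gives
$$
\|(D(y)-D_0)P\|\le2\|PKP\|/|y| .
$$
Therefore $\langle\Omega|e^{i\theta D(y)}|\Omega\rangle\to\langle\Omega|e^{i\theta D_0}|\Omega\rangle\ne0$ as $|y|\to\infty$. In a uniform gas, $V_n$ is thus the Fourier transform of a nonzero function with Gaussian decay. It is entire and not identically zero, so its zeros are isolated.

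**(b)** Use real standing waves, one for each $p\ne0$. Up to a constant, each contributes
$$
\tfrac12\Pi\cdot\epsilon\,\Pi+\tfrac12\Phi\cdot(\epsilon+2w)\Phi
$$
to $B(x)$, where $\Phi$ and $\Pi$ are two-component quadratures. The substitution $\Phi=\epsilon^{1/2}O\omega^{-1/2}\tilde\Phi$ diagonalizes this form. The $x$-dependence of the substitution adds to $B'$ only a commutator with $B$, whose compressions vanish. Hence $\nu=\partial_x\omega$.

The vacuum wave function is $e^{-\Phi^2/2}=e^{-\tilde\Phi\cdot R\tilde\Phi/2}$. It is proportional to $e^{\beta^\dagger\cdot Z\beta^\dagger/2}$ acting on the quasiparticle vacuum. The operator $e^{i\theta\beta^\dagger\cdot\nu\beta}$ replaces $Z$ by $\tilde Z=e^{i\theta\nu}Ze^{i\theta\nu}$. The normalized overlap of the two Gaussians is $\det(1-Z^2)^{1/2}\det(1-Z\tilde Z)^{-1/2}$. Since $e'''=0$, Eq. (12) follows.

For Eq. (13), insert $Z=(\omega-\epsilon)/(\omega+\epsilon)$, $\nu=\pm g\epsilon/\omega$ and $\theta_1=\pi/g$.

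**(c)** Exchange maps $B(x)$ to $B(1-x)$, and $e(x)=e(1-x)$. So $e'''=0$, $B$ is even and $B'$ is odd. Thus $d_0=0$, and the terms $\beta_i^\dagger\beta_j$ in $B'$ connect only even modes with odd ones. If their frequencies differ, then $PB'P=0$. Hence $M(y)$ is constant and $D(y)=0$.

In a uniform gas, $B'$ connects only modes of equal momentum. Their frequencies $[\epsilon^2+\epsilon(\hat v_{11}\pm\hat v_{12})]^{1/2}$ differ when $\hat v_{12}\ne0$.

**(d)** Component 2 is free and decouples, so we label the modes of component 1 by momentum. Their parameters are $\omega_1=2$, $\omega_2=4$, $\nu_1=3/2$ and $\nu_2=0$. The states with energy 4 and momentum 2 are created by $\beta_2^\dagger$ and $\beta_1^{\dagger2}/\sqrt2$.

They are coupled by the term $\frac3{\sqrt2}a_{p=2}^\dagger a_{p=1}(a_{p=1}+a_{p=-1}^\dagger)$ of $K$. With $a_{p=\pm1}=(3\beta_{\pm1}-\beta_{\mp1}^\dagger)/\sqrt8$, its matrix element is $9/4$. Thus
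$$
M(y)=yd_0+\begin{pmatrix}0&9/4\\9/4&3y\end{pmatrix},\qquad \lambda_+'-\lambda_-'=\frac{3y}{\sqrt{y^2+9/4}} .
$$
The initial quasiparticle state has nonzero weight on both branches. For $n\ge1$, their phase factors differ for all but finitely many $y$, so $|V_n(q)|<1$. The same state is an eigenvector of $D_0$, so dropping $K$ would give $|V_n(0)|=1$. ∎
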